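\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\Rc}{\mathcal R}
\title{Stable singular points in the obstacle problem on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schaeffer's conjecture predicts that generic free boundaries in the obstacle problem have no singular points. We show that the corresponding statement is false for the sub-Laplacian of every non-abelian Carnot group. For an open set of obstacles and boundary data there are singular points, and near them the free boundary is not of class $C^{1,1}$. In the Heisenberg groups we also find the shape of these singularities when the right hand side is constant. The free boundary is a $C^1$ graph whose sections are asymptotically ellipsoids, and it differs from a paraboloid by an explicit unbounded factor.
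\end{abstract}

\section{Introduction}

This paper concerns the obstacle problem for the sub-Laplacian $\Delta_G=\sum_{i=1}^mX_i^2$ of a non-abelian Carnot group $G=(\R^N,\circ)$, namely
\begin{equation}\label{eq}
\Delta_Gu=f\chi_{\{u>0\}},\qquad u\ge0\qquad\mbox{in }\Omega\subset G .
\end{equation}
Here $u$ is the height of the solution above an obstacle $\psi$, and $f=-\Delta_G\psi>0$. The contact set is $\Lambda=\{u=0\}$ and the free boundary is $\F=\Omega\cap\partial\{u>0\}$. A point of $\F$ is called \emph{singular} if $\Lambda$ has density zero there with respect to the balls of the group, and \emph{regular} otherwise. The basic example is the Heisenberg group $H^n$, with points $(x,\tau)\in\R^{2n}\times\R$ and vector fields
\begin{equation}\label{heis}
X_i=\partial_{x_i}+2x_{n+i}\partial_\tau,\qquad X_{n+i}=\partial_{x_{n+i}}-2x_i\partial_\tau,\qquad i=1,\dots,n .
\end{equation}

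For the Euclidean Laplacian, the free boundary is smooth near its regular points, by the work of Caffarelli \cite{C77,C98} and Kinderlehrer and Nirenberg \cite{KN}. Schaeffer \cite{Sch} conjectured in 1974 that for generic data all points are regular. This was proved by Monneau \cite{Mo} in the plane and by Figalli, Ros-Oton and Serra \cite{FRS} in dimensions three and four. Dimensions five and six are treated in the recent preprints \cite{K5,K6}.

Much less is known for sub-Laplacians. Danielli, Garofalo and Salsa \cite{DGS} obtained the optimal interior regularity and the nondegeneracy of solutions; see \cite{MM} for the problem without sign condition. The work closest to ours is that of Danielli, Garofalo and Petrosyan \cite{DGP}. They prove that, in groups of step two, $\F$ is a $C^{1,\alpha}$ hypersurface near the points where $\Lambda$ is thick. Their theorem gives no information on the remaining points. As far as we know, it was not known whether these points can be removed by perturbing the data, or what the free boundary looks like near them, even in $H^1$.

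Our first result is that generic regularity fails in every non-abelian Carnot group, of any step. We construct a solution $u_0$ such that \emph{every} solution uniformly close to $u_0$, with $f$ close to $1$ in $C^1$, has singular points. More precisely, the singular points near which $\F$ is not a $C^{1,1}$ hypersurface form a set of positive $(N-m-1)$-dimensional measure; see Theorem \ref{main} and Corollary \ref{data}. Thus the failure does not depend on the intrinsic definition of singular point. It has no bearing on the Euclidean conjecture.

Our second result describes these points in $H^n$ when $f\equiv1$. In the region under consideration each nearby solution has exactly one singular point. If this point is translated to the origin, the contact set is locally $\{\tau\le g(x)\}$, where $g$ is of class $C^1$ and, as $x\to0$,
\begin{equation}\label{shape}
g(x)=\begin{cases}
-|x|^2\exp\Big((1+o(1))\sqrt{2\log(1/|x|)}\Big)&\mbox{if }n=1,\\[2mm]
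-(1+o(1))\,\langle Mx,x\rangle\,\big(\kappa\log(1/|x|)\big)^{1/(n-1)}&\mbox{if }n\ge2 .
\end{cases}
\end{equation}
The matrix $M$ is positive definite and $\kappa$ is an explicit constant depending on $M$ and $n$. The same expansion holds at every singular point with a positive definite blow-up near which $u$ is nondecreasing and nonconstant in $\tau$; see Theorems \ref{tip} and \ref{one}. We do not claim that all stable singularities are of this type.

The obstruction to generic regularity is topological. Near a regular point the solution increases along some horizontal direction. For our data, Brouwer's theorem prevents a continuous choice of such a direction along $\F$. The proof of (\ref{shape}) is based on the fundamental solution of $\Delta_G$, which gives two relations between the size of $\partial_\tau u$ and the size of the sections of $\Lambda$.

Several of our tools come from earlier work. The monotonicity argument in Lemma \ref{mono} is Caffarelli's \cite{C98}. The use of right-invariant derivatives, and the step two case of Lemma \ref{liou}, are due to \cite{DGP}; see \cite{Bo} for an analogue for the Kolmogorov operator. We follow the quadratic part of $u$ from scale to scale in the spirit of \cite{ALS}. Ellipsoidal sections near Euclidean singular points were found in \cite{ESW}. Finally, the rates in (\ref{shape}) resemble those of melting ice in the Stefan problem \cite{HV,FRT}, with $\tau$ in the role of time.

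\section{Preliminary facts}\label{pre}

We use exponential coordinates and write the points of $G$ as $\xi=(x,\tau,\eta)$. Here $x\in\R^m$ is the first layer, $\tau\in\R$ is one coordinate of the second layer, and $\eta\in\R^{N-m-1}$ collects the other coordinates, if there are any. The fields $X_i$ are left-invariant, $\nabla_G=(X_1,\dots,X_m)$, and the linear combinations of the $X_i(p)$ are the \emph{horizontal} vectors at $p$. We denote by $\delta_r$ the dilations, by $\rho$ a homogeneous norm, and by $B_r(p)$ the associated balls, with $B_r=B_r(0)$. The symbols $|\xi|$, $C^1$, $C^{1,1}$ and $H^\theta$ have their Euclidean meaning. On functions of $x$ alone, $\Delta_G$ is the Laplacian of $\R^m$.

The words harmonic and subharmonic refer to $\Delta_G$. We use freely the linear theory in \cite{BLU,CDG}: maximum principles, local boundedness of subsolutions, the weak and the full Harnack inequalities, the Liouville theorem for nonnegative harmonic functions, and the removability of closed polar sets for bounded harmonic functions. We also use H\"ormander's inequality \cite{Ho}: for small $\theta>0$, the $H^\theta$ norm of $v$ is locally bounded by the $L^2$ norms of $v$ and $\nabla_Gv$.

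By a \emph{solution} we mean a continuous distributional solution of (\ref{eq}), with $f\in C^1$ and $1/2\le f\le2$. By \cite{Fo}, $X_iX_ju\in L^q_{loc}$ for all $q<\infty$ and $\nabla_Gu$ is locally H\"older continuous, with uniform estimates. In particular $\nabla_Gu=0$ on $\Lambda$. The following properties are standard; see \cite{DGS}, and \cite{PSU} for the Euclidean case.

\begin{itemize}
\item[(P1)] If $u,\tilde u$ are solutions with right hand sides $f,\tilde f$, then $\Delta_G(u-\tilde u)^+\ge-|f-\tilde f|$. This is Kato's inequality, since $u>0$ on $\{u>\tilde u\}$.
\item[(P2)] Let $B_{2r}(p)\subset\Omega$. If $u(p)=0$, then $\sup_{B_r(p)}u\le Cr^2$. If $p\in\overline{\{u>0\}}$, then $\sup_{B_r(p)}u\ge cr^2$. The constants depend only on $G$.
\item[(P3)] Let $u_j$ be locally uniformly bounded solutions with $f_j\to1$ locally uniformly. A subsequence converges locally uniformly, together with $\nabla_Gu_j$, to a solution $v$ with $f\equiv1$, and $\chi_{\{u_j=0\}}\to\chi_{\{v=0\}}$ in $L^1_{loc}$. By (P2), $u_j$ eventually vanishes on each compact subset of the interior of $\{v=0\}$. Hence limits of free boundary points are free boundary points.
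\end{itemize}

For $p\in\F$ we set
\[
u_{p,r}(\xi)=\frac{u(p\circ\delta_r\xi)}{f(p)r^2},\qquad u_r=u_{0,r}.
\]
The limits of $u_{p,r}$ along sequences $r\to0$ are the \emph{blow-ups} at $p$. We write $q_A(x)=\frac12\langle Ax,x\rangle$ and $q_0(x)=|x|^2/(2m)$. A blow-up which is a polynomial has the form $q_A$ with $A\ge0$ and ${\rm tr}A=1$.

We shall need two known results. For the first one see \cite{C98,PSU} and, for its last sentence, \cite{DF,FS,EFW}.

\begin{thm}\label{eucl}
Let $v\ge0$ solve $\Delta v=\chi_{\{v>0\}}$ in $\R^m$ and vanish somewhere. Then $v$ is convex. If $\{v=0\}$ has empty interior, $v$ is a quadratic polynomial. Otherwise the blow-ups of $v$ at every free boundary point have the form $\frac12((e\cdot x)^+)^2$ with $|e|=1$. If $\{v=0\}$ is bounded and has nonempty interior, it is an ellipsoid.
\end{thm}

The second one, from \cite{DGP}, is used only for the $C^1$ assertion in Theorem \ref{tip}.

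\begin{thm}\label{dgp}
If $G$ has step two, $f\equiv1$ and $\Lambda$ has positive lower density at $p\in\F$, then $\F$ is a $C^{1,\alpha}$ hypersurface near $p$.
\end{thm}

\section{Blow-ups and directions of monotonicity}

This section contains the tools that we need in groups of arbitrary step.

\subsection{Right-invariant derivatives}

Throughout the paper $Z$ denotes a right-invariant vector field. Its flow consists of the left translations by $\exp(hZ)$, which commute with $\Delta_G$. We put
\[
D_hu(\xi)=u(\exp(hZ)\circ\xi)-u(\xi).
\]

\begin{lem}\label{der}
Let $u$ be a solution. Then $Zu$ is locally bounded in $L^\infty$ and in $H^\theta$, in terms of local bounds for $u$ in $L^\infty$ and for $f$ in $C^1$. Moreover
\begin{equation}\label{sub}
\Delta_G(Zu)^\pm\ge-|Zf| .
\end{equation}
In particular $u$ is locally Lipschitz. If $u_j\to u$ locally uniformly and the $f_j$ are bounded in $C^1$, then $Zu_j\to Zu$ in $L^2_{loc}$.
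\end{lem}

\begin{proof}
We iterate fractional difference quotients, as in \cite{Cap}. By (P1), $\Delta_G(D_hu)^\pm\ge-|D_hf|$. Local boundedness of subsolutions and the inequalities of Caccioppoli and H\"ormander give, for $\Omega_1\Subset\Omega_2\Subset\Omega$,
\begin{equation}\label{cacc}
\|D_hu\|_{L^\infty(\Omega_1)}+\|D_hu\|_{H^\theta(\Omega_1)}\le C\big(\|D_hu\|_{L^2(\Omega_2)}+|h|\big).
\end{equation}
We take $\theta$ irrational. Locally we have $\|D_hv\|_{L^2}\le C|h|^\theta\|v\|_{H^\theta}$. Thus, if $\|D_hu\|_{L^2}=O(|h|^\alpha)$ with $0\le\alpha<1$, then $\|D_h^2u\|_{L^2}=O(|h|^{\alpha+\theta})$ on a smaller set. Since $D_{2h}=2D_h+D_h^2$,
\[
\frac{\|D_hu\|_{L^2}}{|h|}\le\frac{\|D_{2h}u\|_{L^2}}{2|h|}+C|h|^{\alpha+\theta-1}.
\]
If $\alpha+\theta\ne1$, dyadic summation yields $\|D_hu\|_{L^2}=O(|h|^{\min\{\alpha+\theta,1\}})$. Starting from $\alpha=0$, we reach the exponent $1$ in finitely many steps. It remains to divide by $h$ and let $h\to0$. The last assertion follows from the compact embedding of $H^\theta$ in $L^2_{loc}$.
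\end{proof}

\begin{lem}\label{liou}
Let $v$ be a solution in $G$, with $f\equiv1$, which vanishes somewhere. Then $v$ depends only on $x$.
\end{lem}

\begin{proof}
By (P2), the functions $v_R=R^{-2}v\circ\delta_R$, $R\ge1$, are locally uniformly bounded. If $Z$ is homogeneous of degree $j$, then $Zv_R=R^{j-2}(Zv)\circ\delta_R$. By Lemma \ref{der}, $Zv=0$ if $j\ge3$, and $Zv$ is bounded if $j=2$.

Let $j=2$ and suppose that $\mu=\sup(Zv)^+>0$. The function $\mu-(Zv)^+$ is superharmonic and has infimum zero. By the weak Harnack inequality its average on $B_R$ tends to zero as $R\to\infty$. Hence a subsequential limit $v_\infty$ of $v_R$ satisfies $Zv_\infty\equiv\mu$ in $G$, which is incompatible with $v_\infty\ge0$. The same applies to $-Z$. So $v$ is annihilated by all right-invariant fields of degree at least two.
\end{proof}

\subsection{The cone of monotonicity}

\begin{lem}\label{mono}
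Let $\Omega_1\Subset\Omega_2\Subset\Omega$.
\begin{itemize}
\item[(i)] There is $\eps_0>0$, depending only on $G$, $\Omega_1$ and $\Omega_2$, with the following property. If $u$ is a solution such that $|Zf|\le1/8$ and $u-Zu\le\eps_0$ in $\Omega_2$, then $Zu\ge0$ in $\Omega_1$.
\item[(ii)] Let $u_0$ be a solution with $f\equiv1$ such that $Z_0u_0>0$ in $\{u_0>0\}$. Then $Zu\ge0$ in $\Omega_1$ for every solution $u$ and every $Z$ for which $\|u-u_0\|_{L^\infty(\Omega)}+\|f-1\|_{C^1(\Omega)}+|Z(0)-Z_0(0)|$ is small enough.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $2d$ be the Euclidean distance from $\Omega_1$ to $\partial\Omega_2$, and let $v=u-D_hu/h$. For small $h>0$ we have $v\le2\eps_0$ in the $d$-neighbourhood of $\Omega_1$. At the points of this set where $v>0$ we have $u>0$, and so $\Delta_Gv\ge f-D_hf/h\ge1/4$.

Suppose that $v(p)>0$ at some $p\in\Omega_1$. For a small $c$ depending only on $G$ and $\Omega_2$, the function $v-c|\xi-p|^2$ is subharmonic in $\{v>0\}\cap\{|\xi-p|<d\}$. The maximum principle gives $cd^2\le2\eps_0$. Choosing $\eps_0<cd^2/2$, we conclude that $D_hu/h\ge u\ge0$ in $\Omega_1$.

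(ii) Let $u_j\to u_0$, $f_j\to1$ and $Z_j\to Z_0$ in the stated norms. By Lemma \ref{der}, $Z_ju_j\to Z_0u_0\ge0$ in $L^2_{loc}$. Then (\ref{sub}) implies that $(Z_ju_j)^-\to0$ uniformly in $\Omega_2$. Near the compact set $S=\overline\Omega_2\cap\{u_0\ge\eps_0/2\}$ we have $\Delta_G(Z_ju_j-Z_0u_0)=Z_jf_j\to0$, so $Z_ju_j\to Z_0u_0$ uniformly on $S$. Fix $\lambda>0$ with $\lambda Z_0u_0\ge u_0$ on $S$. For large $j$, part (i) applies to $u_j$ and $\lambda Z_j$.
\end{proof}

For a tangent vector $V$ at $p$, let $Z_{p,V}$ be the right-invariant field which equals $V$ at $p$. The next definition is a variant of the hypertangent cone of nonsmooth analysis \cite{Cl}.

\begin{defi}
Given a solution $u$, we say that $V\in\C(p)$ if there is a neighbourhood of $p$ in which $Zu\ge0$ for all $Z$ sufficiently close to $Z_{p,V}$.
\end{defi}

The cone $\C(p)$ is convex, and the set $\{(p,V):V\in\C(p)\}$ is open. The definition is invariant under left translations and dilations.

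Let $p\in\F$ and $V\in\C(p)$. Then $V\ne0$, for otherwise $u$ would be constant near $p$. Following the flows of the fields $Z$, we see that $u=0$ in an open truncated Euclidean cone with vertex $p$ and axis $-V$. Moreover $u>0$ in such a cone with axis $V$, since a zero of $u$ there would make $p$ an interior point of $\Lambda$.

\begin{lem}\label{dich}
\begin{itemize}
\item[(i)] If some blow-up at $p\in\F$ is not a polynomial, then $\C(p)$ contains a horizontal vector and $\Lambda$ has positive lower density at $p$. Consequently, all blow-ups at a singular point are polynomials, and no blow-up at a regular point is.
\item[(ii)] Let $u_j$ be solutions in $B_{R_j}$ with $f\equiv1$, where $R_j\to\infty$. If $u_j\to v$ locally uniformly and $u_j$ has a singular point $p_j$ with $p_j\to p$, then $v$ is a polynomial.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma \ref{mono}(ii) to $h_e=\frac12((e\cdot x)^+)^2$ and to the field $Z_0$ with $Z_0(0)=(e,0,0)$. If a solution is close to $h_e$ in $B_1$ and $f$ is close to $1$, we obtain $(e,0,0)\in\C(0)$. If moreover $0\in\F$, the contact set contains a cone with axis $(-e,0,0)$. This cone contains $\delta_r\mathcal B$ for all small $r$, where $\mathcal B$ is a small Euclidean ball centred at $(-e,0,0)$. So the contact set has positive lower density at $0$.

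In (i), let $v$ be a blow-up which is not a polynomial. By Lemma \ref{liou} and Theorem \ref{eucl}, some $h_e$ is a blow-up of $v$ at $0$, and hence of $u$ at $p$. The previous paragraph applies to a suitable $u_{p,r}$. The last sentence of (i) follows from the convergence of the contact sets in (P3).

In (ii), if $v$ is not a polynomial, the same argument applies to $(u_j)_{p_j,r}$ for a fixed small $r$ and large $j$. It shows that $p_j$ is regular, a contradiction.
\end{proof}

\section{Singular points which persist under perturbations of the data}

\subsection{The model solution}

The map $\xi\mapsto(x,\tau)$ is a homomorphism of $G$ onto a Carnot group $G_0=\R^m\times\R$ of step two. On functions of $(x,\tau)$ we have
\[
X_i=\partial_{x_i}+(Jx)_i\partial_\tau ,
\]
where $J\ne0$ is skew-symmetric. Solutions on $G_0$ are also solutions on $G$.

For $0<a\le1/8$, let $U_a(x)$ be the radial solution in $\R^m$ with contact set $\{|x|\le a\}$. Its radial derivative is $(|x|-a^m|x|^{1-m})/m$ for $|x|>a$. Thus $U_a\le q_0$, and $U_a\to q_0$ locally uniformly as $a\to0$. The model solution passes from $U_a$ to the positive solution $q_0+a$ as $\tau$ increases.

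\begin{lem}\label{model}
For every $\eps_1>0$ there are $L>8$ and a solution $u_0(x,\tau)$, with $f\equiv1$, in $\mathcal O=\{|x|<2,\ -L/2<\tau<3L/2\}$ such that
\begin{itemize}
\item[(a)] $U_a\le u_0\le q_0+a$;
\item[(b)] $u_0\le U_a+\eps_1$ for $|\tau|\le1$, and $u_0\ge a/2$ for $\tau\ge L$;
\item[(c)] $\partial_\tau u_0>0$ in $\{u_0>0\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\vartheta(\tau)$ be smooth and nondecreasing, equal to $0$ for $\tau\le L/3$ and to $1$ for $\tau\ge2L/3$. Let $u_0$ be the variational solution in $\mathcal O\subset G_0$ with boundary values $(1-\vartheta)U_a+\vartheta(q_0+a)$. The set $\mathcal O$ is convex and the translations of $G_0$ are affine, so the complement of $\mathcal O$ has positive lower density at each boundary point. Hence $u_0$ is continuous in $\overline{\mathcal O}$, see \cite{Da}.

By (P1) and the maximum principle we get (a). Comparing $u_0$ with $u_0(x,\tau+h)$ on their common domain, we then get $\partial_\tau u_0\ge0$.

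To prove (b) we use the barriers
\[
\psi_s(x,\tau)=(\tau-s)^2+C_0(4-|x|^2).
\]
We have $\Delta_G\psi_s=2|Jx|^2-2mC_0\le0$ in $\mathcal O$ for a constant $C_0$ depending only on $J$. In $\mathcal O\cap\{|\tau|<L/3\}$ the function $u_0-U_a$ is subharmonic, is at most $2$, and vanishes for $|x|=2$. Hence $u_0-U_a\le18L^{-2}\psi_0$ there. In the same way $q_0+a-u_0\le18L^{-2}\psi_L$ for $|\tau-L|<L/3$. This gives (b) for large $L$.

Every point of $\{u_0>0\}$ is joined to $\{\tau\ge L\}$ by a vertical segment on which $u_0>0$, so this set is connected. The function $\partial_\tau u_0$ is harmonic, nonnegative and not identically zero in it. The strong maximum principle gives (c).
\end{proof}

\subsection{The perturbed problem}

We regard $u_0$ as a function on $G$. Let $\Omega$ be a smooth bounded convex domain with
\[
\{|x|<1,\ -2<\tau<L+2,\ |\eta|<2\}\subset\Omega\Subset\mathcal O\times\R^{N-m-1},
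\]
and put $K=\{|x|\le1/2,\ -1\le\tau\le L+1,\ |\eta|\le1\}$. Let $Y$ be the left-invariant field with $Y(0)=\partial_\tau$. For $h\in\R^m$ we write $h\cdot X=\sum h_iX_i$.

\begin{lem}\label{pert}
One can choose $\eps_1$ in Lemma \ref{model}, and then $\eps>0$, so that every solution in $\Omega$ with
\begin{equation}\label{close}
\|u-u_0\|_{L^\infty(\Omega)}+\|f-1\|_{C^1(\Omega)}<\eps
\end{equation}
has the following properties at the points $p=(x,\tau,\eta)\in K$:
\begin{itemize}
\item[(a)] if $\tau=0$ and $|x|\le a/2$, then $u(p)=0$;
\item[(b)] if $\tau=0$ and $p\in\F$, then $x\cdot X(p)\in\C(p)$;
\item[(c)] if $|x|\ge2a$ or $\tau\ge L$, then $u(p)>0$;
\item[(d)] $\partial_\tau\in\C(p)$ and $Y(p)\in\C(p)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S=K\cap\{|x|=a,\ \tau=0\}$ and $\bar p=(\bar x,0,\bar\eta)\in S$. The right-invariant field which equals $\bar x\cdot X$ at $\bar p$ acts on functions of $x$ as $\bar x\cdot\nabla_x$. Near $\bar p$ we have $\bar x\cdot\nabla U_a>0$ wherever $U_a>0$. By Lemma \ref{mono}(ii) and the compactness of $S$, there are $\eps_1>0$ and a neighbourhood $W$ of $S$ such that $x\cdot X(p)\in\C(p)$ for all $p\in W$, provided that
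\[
|u-U_a|\le2\eps_1\quad\mbox{and}\quad\|f-1\|_{C^1}\le\eps_1\quad\mbox{in }\{|x|<1,\ |\tau|<1,\ |\eta|<2\}.
\]
By (P3), after decreasing $\eps_1$, these conditions also imply (a) and $\F\cap K\cap\{\tau=0\}\subset W$. This choice of $\eps_1$ does not depend on $L$. With the corresponding $u_0$ and with $\eps\le\eps_1$, we obtain (a) and (b). Property (c) holds for small $\eps$ by Lemma \ref{model}.

For $p\in K$, both $\partial_\tau$ and $Y(p)$ project onto the central field $\partial_\tau$ of $G_0$. Therefore the right-invariant fields with these values at $p$ act on $u_0$ as $\partial_\tau$. They form a compact family, so (d) follows from Lemma \ref{model}(c) and Lemma \ref{mono}(ii).
\end{proof}

We can now prove the first main result.

\begin{thm}\label{main}
Let $G$ be a non-abelian Carnot group, and let $u_0$, $\Omega$, $\eps$ be as above. Let $u$ be a solution in $\Omega$ satisfying (\ref{close}). Then for every $\eta$ with $|\eta|\le1$ there is a singular point $(x,\tau,\eta)\in K\cap\{\tau\ge0\}$, in no neighbourhood of which $\F$ is a $C^{1,1}$ hypersurface. In particular, the set of such points has positive Euclidean Hausdorff measure of dimension $N-m-1$.
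\end{thm}

\begin{proof}
\emph{First step: a continuous piece of the free boundary.} Fix $\eta$ and let
\[
D=\{x:\ |x|\le1/2,\ u(x,0,\eta)=0\}.
\]
By Lemma \ref{pert}, $D$ is a compact subset of $\{|x|<2a\}$ with $0$ in its interior, and $u$ is nondecreasing in $\tau$ near $K$. For $x\in D$ put
\[
g(x)=\max\{\tau\in[0,L]:u(x,\tau,\eta)=0\}<L,\qquad p(x)=(x,g(x),\eta)\in\F .
\]
The function $g$ is upper semicontinuous because $\Lambda$ is closed. Since $\partial_\tau\in\C(p(x))$, the points $(x,\tau,\eta)$ with $0\le\tau<g(x)$ are interior to $\Lambda$. Hence $g$ is also lower semicontinuous, and $g=0$ on $\partial D$.

\emph{Second step: existence of a singular point.} Consider the convex sets
\[
\mathcal H(x)=\{h\in\R^m:\ h\cdot X(p(x))\in\C(p(x))\},\qquad x\in D .
\]
They do not contain $0$, and $\{(x,h):h\in\mathcal H(x)\}$ is relatively open in $D\times\R^m$. By Lemma \ref{pert}(b), the relatively open set $D'=\{x\in D:x\in\mathcal H(x)\}$ contains $\partial D$.

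Suppose that all the points $p(x)$ are regular. By Lemma \ref{dich}(i), each $\mathcal H(x)$ is nonempty. Thus $D\setminus D'$ is covered by finitely many open subsets of the interior of $D$, on each of which a fixed vector belongs to $\mathcal H(x)$. We glue these vectors and the field $x$ on $D'$ by a partition of unity. By convexity we obtain a continuous map $h$ on $D$, with $h(x)\in\mathcal H(x)$ and with $h(x)=x$ on $\partial D$.

Extend $h$ by the identity outside $D$. The result is a continuous map of $\R^m$ which is the identity outside a compact set and never vanishes. This contradicts Brouwer's theorem. Hence some $p=p(x)$ is singular.

\emph{Third step: failure of $C^{1,1}$ regularity.} Move $p$ to the origin by a left translation. Since $Y(p)\in\C(p)$, we now have $\partial_\tau\in\C(0)$. So $u$ vanishes in a cone with axis $-\partial_\tau$ and is positive in a cone with axis $\partial_\tau$. If $\F$ were a $C^{1,1}$ hypersurface near $0$, then $\Lambda$ would locally be the subgraph $\{\tau\le\phi(x,\eta)\}$ of a $C^{1,1}$ function with $\phi(0)=0$. With $\ell=\nabla_x\phi(0)$, the contact set would contain, near $0$, the set
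\[
\{\ell\cdot x\ge0,\ \ \tau\le-C(|x|^2+|\eta|)\}.
\]
This set has nonempty interior. It is mapped into itself by $\delta_r$ for $r\le1$, since the coordinates $\eta$ have degree at least two. Thus it has positive lower density at $0$, and $p$ would be regular.

The assertion on the Hausdorff measure follows by projecting onto the variable $\eta$.
\end{proof}

\begin{cor}\label{data}
There is $\eps'>0$ with the following property. Let $\|f-1\|_{C^1(\Omega)}<\eps'$, and let $\varphi\ge0$ be Lipschitz in $\overline\Omega$ with $|\varphi-u_0|<\eps'$ on $\partial\Omega$. Then the variational solution of (\ref{eq}) with boundary values $\varphi$ satisfies the conclusions of Theorem \ref{main}.
\end{cor}

\begin{proof}
By (P1) and the weak maximum principle, $\|u-u_0\|_{L^\infty(\Omega)}\le C\eps'$.
\end{proof}

In particular the singular points survive all small $C^3$ perturbations of the obstacle. Also, the monotone family with boundary values $u_0+t$ has singular points for every $t\in(0,\eps')$. In $\R^m$ with $m\le4$, such a family has no singular points for almost every $t$, by \cite{FRS}.

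\section{Shape of the free boundary in the Heisenberg group}

From now on $G=H^n$, $m=2n$ and $f\equiv1$. We take $\rho=(|x|^4+\tau^2)^{1/4}$. The fundamental solution of $-\Delta_G$ is $\Gamma=c_n\rho^{-m}$ with $c_n>0$, see \cite{Fo73}.

\subsection{The potential of the contact set}

Let $0\in\F$ and let $\Lambda_r$ be the contact set of $u_r$. Put $\Rc=\{|x|<2,\ |\tau|<4\}\subset B_3$ and
\[
P_r(\xi)=\int_{\Lambda_r\cap\Rc}\Gamma(\zeta^{-1}\circ\xi)\,d\zeta,\qquad H_r=u_r-P_r,\qquad A_r=D_x^2H_r(0).
\]
Then $\Delta_GH_r=1$ in $\Rc$. The difference $H_{r/2}-4H_r\circ\delta_{1/2}$ is the potential of $\Lambda_{r/2}\cap(\delta_2\Rc\setminus\Rc)$. Therefore
\begin{equation}\label{Astep}
|A_{r/2}-A_r|\le C|\Lambda_r\cap\Rc| .
\end{equation}
Suppose that $u_r$ is uniformly close in $B_4$ to some $q_A$ with $A\ge0$ and ${\rm tr}A=1$. Then $|\Lambda_r\cap\Rc|$ and $P_r$ are small. So the harmonic function $H_r-q_A$ is small in $C^\infty_{loc}(\Rc)$, and in particular $A_r$ is close to $A$.

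Suppose next that $w=\partial_\tau u\ge0$. Then $\Lambda$ is locally a subgraph $\{\tau\le g(x)\}$, and
\[
\nu:=\Delta_Gw=-\partial_\tau\chi_\Lambda
\]
is the image of the Lebesgue measure of $\R^m$ under $x\mapsto(x,g(x))$. We take the upper semicontinuous representative of the subharmonic function $w$. Let $b(r)$ be its mean on $\partial B_r$ with respect to the harmonic measure at $0$. The Poisson--Jensen formula \cite{BLU} gives
\begin{equation}\label{jensen}
b(r)-b(r')=mc_n\int_{r'}^r s^{-m}\nu(B_s)\,\frac{ds}s,\qquad 0<r'<r .
\end{equation}

\begin{lem}\label{pos}
Let ${\rm tr}A=1$ and let $\lambda>0$ be the least eigenvalue of $A$. There is $\eps_A>0$ with the following property. If $u$ is a solution in $B_1$ with $\partial_\tau u\ge0$ and $|u-q_A|\le\eps_A$, and $0$ is a singular point, then
\[
u(x,0)\ge\lambda|x|^2/8\qquad\mbox{for }|x|\le1/16 .
\]
\end{lem}

\begin{proof}
Let $r_j=2^{-j-5}$ and let $\gamma\in(0,1)$ be a small number to be chosen. By Lemma \ref{dich}(ii) and compactness, $u_r$ is as close as we wish in $B_4$ to some $q_{A'}$, for all $r$ below a radius independent of $u$. For the remaining $r\le r_0$ the same holds if $\eps_A$ is small. So we may assume that
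\[
|A_{r_0}-A|\le\lambda/4,\qquad |u_{r_j}-q_{A_{r_j}}|\le\lambda\gamma^2/8\quad\mbox{in }B_4\mbox{ for all }j\ge0 .
\]
Suppose that $|A_{r_j}-A|\le\lambda/2$ for $j\le k$. Then
\begin{equation}\label{ind}
u(x,0)\ge\lambda|x|^2/8\qquad\mbox{for }\gamma r_k\le|x|\le1/16 .
\end{equation}
Let $j\le k$. By (\ref{ind}), a vertical line which meets $\Lambda\cap\delta_{r_j}\Rc$ either has $|x|<\gamma r_k$, or leaves $\Lambda$ at a point of $B_{3r_j}$. Hence
\[
|\Lambda_{r_j}\cap\Rc|\le C(\gamma r_k/r_j)^m+Cr_j^{-m}\nu(B_{3r_j}).
\]
Summing over $j\le k$ and using (\ref{Astep}) and (\ref{jensen}), we get
\[
|A_{r_{k+1}}-A_{r_0}|\le C\gamma^m+C\sup_{B_{1/2}}w .
\]
By Lemma \ref{der}, the last supremum tends to zero with $\eps_A$. Choosing first $\gamma$ and then $\eps_A$, we make the right hand side smaller than $\lambda/4$. By induction, (\ref{ind}) holds for every $k$.
\end{proof}

\subsection{Asymptotic behaviour at a tip}

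\begin{defi}
A point $p\in\F$ is a \emph{tip} if $\partial_\tau u\ge0$ near $p$, $\partial_\tau u$ does not vanish identically in any neighbourhood of $p$, and some blow-up at $p$ is a positive definite quadratic form in $x$.
\end{defi}

\begin{thm}\label{tip}
Let $0$ be a tip. Then $0$ is an isolated singular point and the blow-up at $0$ is unique. Near $0$ we have $\Lambda=\{\tau\le g(x)\}$ with $g\in C^1$. As $r\to0$, the sections $\{x:g(x)\ge-r^2\}$, dilated to unit volume, converge to an ellipsoid $E=\{\langle Mx,x\rangle\le1\}$. Moreover $g$ satisfies (\ref{shape}), where for $n\ge2$
\[
\kappa=\frac{2n(n-1)}{I_n\int_E|x|^{2-2n}dx},\qquad I_n=\int_\R(1+s^2)^{-n/2}ds .
\]
\end{thm}

\begin{proof}
All asymptotic symbols refer to $r\to0$, and $\sim$ means that the ratio tends to $1$.

\emph{First step: the contact set is a thin spike.} By Lemma \ref{dich}(i), $0$ is singular. By Lemma \ref{pos}, after a dilation we may assume that $0\le w\le C$ and $u(x,0)\ge c|x|^2$ in $\{|x|<1,\ |\tau|<1\}$, and we restrict $u$ to this cylinder. The blow-ups do not depend on $\tau$, so $\sup_{B_r}w\to0$ by Lemma \ref{der}.

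Let $(x,\tau)\in\Lambda$. If $\tau\ge0$, then $x=0$. If $\tau=-r^2$, integration in $\tau$ gives first $|x|\le Cr$ and then
\begin{equation}\label{thin}
|x|^2\le Cr^2\sup_{B_{Cr}}w=o(r^2).
\end{equation}
The axis $\{x=0\}$ is polar, as the superharmonic function $|x|^{2-m}$ shows (or $-\log|x|$ if $m=2$). Hence $w$ is harmonic in the complement of $\Lambda\cap\{\tau\le0\}$. This complement is connected, so $w>0$ there. It follows that $\Lambda\cap\{\tau\ge0\}=\{0\}$. By monotonicity, $\Lambda$ contains the negative half axis.

Put $\beta=\beta(r)=w(0,r^2)$ and $w_r=\partial_\tau u_r=w\circ\delta_r$. Let $\gamma\in(0,1)$. For small $r$, (\ref{thin}) and the Harnack inequality give $\beta(2r)\le C\beta(r)$, with $C$ independent of $\gamma$. They also give $w_r\le C_\gamma\beta$ in $B_2\cap\{|x|\ge\gamma\}$. Since $w$ is subharmonic, its supremum on $B_r$ is bounded by a multiple of its average on $B_{2r}$. So $\Theta(r)=\beta(r)^{-1}\sup_{B_r}w$ satisfies
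\[
\Theta(r)\le C_\gamma+C\gamma^m\Theta(2r).
\]
Fixing $\gamma$ small, we see that $\Theta$ is bounded.

Thus $w_r/\beta$ is locally bounded. Each of its limits is harmonic off the axis, hence extends to a nonnegative harmonic function on $H^n$. It equals $1$ at $(0,1)$. By the Liouville theorem,
\begin{equation}\label{wlim}
w_r/\beta\to1\quad\mbox{in $L^1_{loc}$ and locally uniformly off }\{x=0,\ \tau\le0\}.
\end{equation}
In particular $b\sim\beta$, and $\beta$ is slowly varying: $\beta(tr)\sim\beta(r)$ for each $t>0$. Since $\Theta$ is bounded, we also have $\beta(r')\le C\beta(r)$ for $r'\le2r$.

Define
\[
S(r)=\{x:(rx,-r^2)\in\Lambda\},\qquad\sigma=\sigma(r)=|S(r)|^{1/m}.
\]
The section of $\Lambda_r$ at height $-t^2$ is $tS(tr)$, and it increases with $t$. The measure $\Delta_Gw_r$ gives mass $\sigma^m$ to $\{|x|\le1,\ -1\le\tau\le0\}$, and $\Delta_Gw_r/\beta\to0$ weakly by (\ref{wlim}). Together with (\ref{thin}) this gives
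\begin{equation}\label{small}
\sigma^m=o(\beta),\qquad S(r)\subset\{|x|^2\le C\beta\}.
\end{equation}
For fixed $t<1$ and small $r$ we also have
\begin{equation}\label{nu}
t^m\sigma(tr)^m\le r^{-m}\nu(B_r)\le\sigma(r)^m .
\end{equation}

\emph{Second step: the smooth part of $u_r$.} By (\ref{jensen}) and (\ref{nu}), $\sum_k\sigma(2^{-k})^m<\infty$. Since $|\Lambda_r\cap\Rc|\le C\sigma(2r)^m$, (\ref{Astep}) shows that $A_{2^{-k}}$ has a limit $A$. Hence $u_r\to q_A$ along dyadic radii, and therefore as $r\to0$. So the blow-up is unique, $A$ is positive definite, and $H_r\to q_A$ in $C^\infty_{loc}(\Rc)$.

The function $\partial_\tau P_r$ is the potential of a measure of total variation at most $C\sigma(2r)^m=o(\beta)$. By (\ref{wlim}), the harmonic functions $\partial_\tau H_r/\beta$ converge to $1$ in $L^1(\Rc)$, and hence in $C^\infty_{loc}(\Rc)$. Splitting $\Lambda_r\cap\Rc$ into the layers $4^{-k-1}<-\tau\le4^{-k}$, we find
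\[
P_r(0)+|\nabla_GP_r(0)|\le C\sum_{k\ge-1}2^{-k}\sigma(2^{-k}r)^m=o(\beta).
\]
As $u_r$ and $\nabla_Gu_r$ vanish at $0$, both $H_r(0)$ and $\nabla_xH_r(0)$ are $o(\beta)$. We conclude that, uniformly for $|x|\le1$ and $-2\le\tau\le0$,
\begin{equation}\label{Hexp}
H_r(0,\tau)=\beta\tau+o(\beta),\qquad\nabla_GH_r(x,\tau)=Ax+o(1)|x|+o(\beta).
\end{equation}

\emph{Third step: the size of the sections.} Since $u_r(0,-1)=0$, (\ref{Hexp}) gives
\[
P_r(0,-1)=c_n\int_{\Lambda_r\cap\Rc}\big(|x|^4+(\tau+1)^2\big)^{-n/2}dx\,d\tau\sim\beta .
\]
Let $k(x)=c_nI_n|x|^{2-m}$ if $n\ge2$, and $k(x)=4c_1\log(1/|x|)$ if $n=1$. For fixed $d\in(0,1)$ and $|x|\le1$,
\[
c_n\int_{-d}^d(|x|^4+s^2)^{-n/2}ds=k(x)+O(1).
\]
Put $\Pi(r)=\int_{S(r)}k\,dx$ and $t_\pm=\sqrt{1\pm d}$. By (\ref{small}), the region $|\tau+1|>d$ contributes $o(\beta)$ to $P_r(0,-1)$. For $|\tau+1|\le d$ the sections lie between $t_-S(t_-r)$ and $t_+S(t_+r)$. Therefore
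\[
t_-^2\Pi(t_-r)-o(\beta)\le P_r(0,-1)\le t_+^2\Pi(t_+r)+o(\beta).
\]
Since $\beta$ is slowly varying and $d$ is arbitrary,
\begin{equation}\label{Pi}
\Pi(r)\sim\beta(r).
\end{equation}

We bound $\Pi$ from above by replacing $S(r)$ with the centred ball of the same volume. If $n\ge2$ this gives $\Pi\le C\sigma^2$, while $\sigma^2\le C\beta$ by (\ref{small}). So $\sigma^2$ is comparable to $\beta$. If $n=1$, the same rearrangement and (\ref{small}) give
\[
2c_1\sigma^2\big(\log(1/\beta)-C\big)\le\Pi\le2c_1\sigma^2\big(\log(1/\sigma^2)+C\big).
\]
The upper bound, (\ref{Pi}) and $\sigma^2\le C\beta$ imply $\log\sigma^2\sim\log\beta$. Hence
\begin{equation}\label{n1}
2c_1\sigma^2\log(1/\beta)\sim\beta\qquad\mbox{if }n=1 .
\end{equation}
In both cases $\sigma(2r)$ is comparable to $\sigma(r)$, and $\beta=o(\sigma)$.

\emph{Fourth step: the shape of the sections.} Integrating the bound $|\nabla_G\Gamma|\le C\rho^{-m-1}$ along vertical lines, we get
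\[
|\nabla_GP_r(x,\tau)|\le C\int_{2S(2r)}|x-x'|^{1-m}dx'\le C\sigma .
\]
For $x\in S(r)$ we have $\nabla_Gu_r(x,-1)=0$, so (\ref{Hexp}) yields $|x|\le C\sigma$. We use this bound, at the radius $2r$, in the last integral and obtain
\begin{equation}\label{grad}
|\nabla_GP_r(\sigma x,\tau)|\le C\sigma(1+|x|)^{1-m}.
\end{equation}

The functions $v_r(x,\tau)=\sigma^{-2}u_r(\sigma x,-1+\sigma^2\tau)$ are solutions which vanish at $0$. By (P2), (P3) and Lemma \ref{liou}, along subsequences they converge to entire solutions $v=v(x)$. By (\ref{Hexp}) and (\ref{grad}),
\begin{equation}\label{far}
|\nabla v(x)-Ax|\le C(1+|x|)^{1-m}.
\end{equation}
So the convex set $E=\{v=0\}\subset\R^m$ is compact. The sets $S(r)/\sigma$ are uniformly bounded and have unit volume. Along the subsequence they eventually lie in any neighbourhood of $E$, and by (P3) they eventually contain any compact subset of its interior. Thus $|E|=1$, and $E$ is an ellipsoid by Theorem \ref{eucl}.

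We claim that (\ref{far}) and $|E|=1$ determine $E$. Let $v'$ be another solution with these properties and let $E'$ be its contact set. Let $\Phi$ be the fundamental solution of $-\Delta$ in $\R^m$. By the Liouville theorem $v-v'-\Phi*(\chi_E-\chi_{E'})$ is a constant, which we may assume to be nonnegative. Since $|E|=|E'|$, the convolution tends to zero at infinity, also when $m=2$. So the subharmonic function $(v'-v)^+$ tends to zero at infinity, and therefore vanishes. Hence $E\subset E'$, and so $E=E'$.

It follows that $S(r)/\sigma\to E$ as $r\to0$. Taking $v'(x)=v(-x)$ shows that $E$ is centred at the origin.

If there were singular points $(x_j,-r_j^2)\to0$, the solutions $v_{r_j}$ would have singular points in a fixed bounded set. This contradicts Lemma \ref{dich}(ii), since $v$ is not a polynomial. So $0$ is an isolated singular point.

\emph{Fifth step: the rate.} If $n\ge2$, (\ref{Pi}) now reads $\beta\sim\sigma^2\int_Ek\,dx$. By this relation and (\ref{n1}), $\sigma$ is slowly varying for every $n$. Then (\ref{jensen}) and (\ref{nu}) give
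\begin{equation}\label{ode}
rb'(r)\sim2nc_n\sigma^{2n}.
\end{equation}
For $n\ge2$, put $y=b/\int_Ek\,dx$, so that $y\sim\sigma^2$. Then (\ref{ode}) becomes $-r(y^{1-n})'\to\kappa$. For $n=1$, (\ref{n1}) and (\ref{ode}) give $rb'\sim b/\log(1/b)$, that is, $-r(\log^2b)'\to2$. Integrating, we obtain
\begin{equation}\label{rate}
\sigma^{-2}\sim\big(\kappa\log(1/r)\big)^{1/(n-1)}\ \ \mbox{if }n\ge2,\qquad\log\sigma^{-2}\sim\sqrt{2\log(1/r)}\ \ \mbox{if }n=1 .
\end{equation}

For small $r$, the set $S(r)$ is a neighbourhood of $0$. So for small $x\ne0$ we can write $g(x)=-r^2$, and $r\to0$ as $x\to0$. The point $(x/(r\sigma),0)$ is a free boundary point of $v_r$, so $x/(r\sigma)$ approaches $\partial E$. This means that
\[
g(x)\sim-\sigma^{-2}\langle Mx,x\rangle .
\]
By (\ref{rate}) we have $\log r\sim\log|x|$, and (\ref{shape}) follows.

\emph{Sixth step: $g$ is of class $C^1$.} For $|e|\le1$ the field $Z_e=e\cdot\nabla_x-\langle Jx,e\rangle\partial_\tau$ is right-invariant, and
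\[
Z_eu_r=e\cdot\nabla_Gu_r-2\langle Jx,e\rangle w_r\to\langle Ax,e\rangle
\]
uniformly in $B_3$. Let $\eps_0$ be given by Lemma \ref{mono}(i) for $B_2\Subset B_3$. There is $\gamma>0$ such that, for small $r$, $u_r-Z_eu_r\le\eps_0$ in $B_3\cap\{|x|\le\gamma\}$. In the rest of $B_3$ this function is bounded, and $w_r\ge\beta/2$ by (\ref{wlim}). So Lemma \ref{mono}(i) applies to $u_r$ and $Z=Z_e+C\beta^{-1}\partial_\tau$, with a fixed large $C$. Scaling back, we obtain
\[
|\nabla_xu|\le\frac{Cr}{\beta(r)}\,\partial_\tau u\qquad\mbox{in }B_{2r}.
\]
Since $r/\beta(r)\to0$, the function $g$ is Lipschitz near $0$, with a constant which tends to zero as the neighbourhood shrinks. The points of $\F\setminus\{0\}$ near $0$ are regular, so $g$ is $C^1$ away from $0$ by Lemma \ref{dich}(i) and Theorem \ref{dgp}. Hence $g\in C^1$.
\end{proof}

It remains to check that the singular points found in Theorem \ref{main} are tips.

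\begin{thm}\label{one}
Let $G=H^n$. If $a$, and then $\eps$, are chosen small enough, every solution with $f\equiv1$ and $\|u-u_0\|_{L^\infty(\Omega)}<\eps$ has exactly one singular point in $K\cap\{\tau\ge0\}$. This point is a tip, so the conclusions of Theorem \ref{tip} hold there.
\end{thm}

\begin{proof}
A singular point $p$ in this set exists by Theorem \ref{main}. By Lemma \ref{pert}, every such point has $|x|<2a$ and $\tau<L$. Thus $B_{1/4}(p)\subset K$, where $\partial_\tau u\ge0$. By Lemma \ref{model}(a), if $a$ and $\eps$ are small, Lemma \ref{pos} applies to $u_{p,1/4}$ with $A=I/m$. It gives
\begin{equation}\label{last}
u(p\circ(x,0))\ge\frac{|x|^2}{8m}\qquad\mbox{for }|x|\le1/64 .
\end{equation}
So the blow-ups at $p$ are positive definite. Since $\partial_\tau\in\C(p)$, the solution vanishes below $p$ and is positive above it. Hence $p$ is a tip.

Assume also that $4a\le1/64$, and let $p'=p\circ(x,\tau)$ be a singular point in the same set. Then $|x|\le1/64$. Exchanging $p$ and $p'$ changes the sign of $\tau$, so we may suppose that $\tau\ge0$. By monotonicity $u(p\circ(x,0))\le u(p')=0$, and (\ref{last}) gives $x=0$. As $u>0$ above $p$, we conclude that $p'=p$.
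\end{proof}

\end{document}
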